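\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label={(\alph{enumi})}}
\newcommand{\OPT}{\textit{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Infinite Servers and Weak Adversaries: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coester, Koutsoupias and Lazos proved that the infinite server problem is competitive exactly when the $(h,k)$-server problem has a constant competitive ratio, and that $k=O(h)$ online servers then suffice. Their theorem holds for general metrics and for the line. We give a short proof that treats both cases at once and applies to every normed space. One direction is compactness, and the other is plain doubling with two sources on opposite sides of the origin. In a separate section we also improve the constants: ratio $\rho$ for the infinite server problem yields ratio $2\rho$ for the $(h,\lfloor\rho h\rfloor)$-server problem.
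\end{abstract}

\section{Introduction}

In the $k$-server problem \cite{MMS}, requests arrive one at a time at points of a metric space. Each must be answered at once by bringing one of $k$ servers to it, and the cost is the distance covered. There are two natural ways to give the online algorithm more servers. In the \emph{$(h,k)$-server problem}, also called the \emph{weak adversaries} model, it has $k$ servers while the offline optimum has only $h\le k$. In the \emph{infinite server problem}, both sides have an unlimited supply, stored at a point called the \emph{source}.

Coester, Koutsoupias and Lazos \cite{CKL} showed that asking for a constant competitive ratio is the same question in the two models. The purpose of this note is to simplify their proof.

\subsection{Previous Work}

With $k=h$, the competitive ratio on any space of more than $h$ points is at least $h$ \cite{MMS}, and a matching upper bound was announced recently \cite{CKZ}. Extra servers bring the ratio down to $k/(k-h+1)$ on uniform metrics \cite{ST}, and to a constant on trees of bounded depth when $k\ge(1+\epsilon)h$ \cite{BEJK}.

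The proof of the equivalence in \cite{CKL} has four parts. Gluing and scaling arguments first remove the additive constants in both problems. An argument in the style of K\"onig's lemma then turns a sequence of $(h,k)$-server algorithms into an infinite server algorithm. For the converse, an infinite server algorithm is restarted whenever it asks for too many servers. Each restart takes place in a new metric space, whose source is displaced by an amount computed from the previous phase so that the costs telescope. Finally, since these new spaces do not embed in the line, the line is handled by another version of the reduction, on half-lines.

Bienkowski, Byrka, Coester and Je\.z \cite{BBCJ} later proved a lower bound of $\Omega(\log\log h)$ on a tree metric, for arbitrarily large $k$. For general metrics, the equivalent statements are therefore all false. Their result does not cover the line, where the only proof of the equivalence that we know is the one in \cite{CKL}. We use none of these results.

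\subsection{Our Results}

Section~\ref{sec:equiv} proves the equivalence on an arbitrary normed space. The line is such a space, and every metric space lies inside one, so a single argument gives both halves of the theorem of \cite{CKL}.

The main saving is in the reduction that limits the number of servers. We restart when the \emph{offline cost doubles}, and we keep the algorithm from using many servers by running it from \emph{two} sources, since no request can be close to both. The metric is never modified, additive constants do no harm, and the analysis is a geometric sum.

Doubling gives large constants. Section~\ref{sec:constants}, which is not needed for the equivalence, shows that working in normed spaces loses nothing quantitatively either. There a reduction without phases turns ratio $\rho$ into ratio $2\rho$ with $\lfloor\rho h\rfloor$ servers. The bounds in \cite{CKL} are ratio $(3+\epsilon)\rho$ with $(1+1/\epsilon)\rho h$ servers for general metrics, and with $2\lceil(1+1/\epsilon)\rho h\rceil$ servers on the line.

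Several ingredients are borrowed. Proposition~\ref{prop:limit} is the K\"onig argument of \cite{CKL} in topological form. The use of scaling, and the idea that a distant source limits the number of servers, also come from that paper. Proposition~\ref{prop:embed} is Kuratowski's embedding \cite{Kur}, and doubling is a standard technique \cite{CK}. In Section~\ref{sec:constants} we pay a factor $2$ to return the offline servers to their start, as Emek et al.~\cite{EFKR} do to remove an additive constant.

\subsection{Preliminaries}

All algorithms are deterministic, and request sequences are finite. We write $A(\sigma)$ for the cost of algorithm $A$ on the sequence $\sigma$, and $\OPT_h(\sigma)$ for the optimal offline cost with $h\le\infty$ servers. An online algorithm is \emph{$\rho$-competitive against $h$ servers}, where $\rho\ge1$, if for some constant $c\ge0$
\begin{equation}\label{eq:comp}
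A(\sigma)\le\rho\,\OPT_h(\sigma)+c\qquad\text{for all }\sigma.
\end{equation}
It is \emph{strictly} so if $c=0$. In the infinite server problem, $A$ has infinitely many servers and $h=\infty$. With finitely many servers the initial configuration affects only $c$, so in both problems we let all servers start at the source. Note that $\OPT_\infty(\sigma)\le\OPT_h(\sigma)$, with equality when $h\ge|\sigma|$.

We call an algorithm \emph{lazy} if its only action on a request is to send one server straight to it, possibly over distance zero. Postponing all other moves makes any algorithm lazy at no extra cost. The first use of a server \emph{spawns} it. A lazy algorithm visits only the source and the requested points. Hence a guarantee \eqref{eq:comp} on a metric space is inherited by every subspace containing the source.

Normed spaces are real and nonzero, and their source is the origin unless we say otherwise. We use two symmetries. By \emph{translation}, an algorithm can be run from any source with the same guarantee. By \emph{scaling}, the constant $c$ can be made arbitrarily small: running $A$ on $\lambda\sigma$ and dividing all positions by $\lambda$ replaces $c$ by $c/\lambda$.

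We need two elementary facts.

\begin{proposition}\label{prop:embed}
Any family of metric spaces $M_i$ with sources $s_i$ embeds isometrically in one normed space, with every $s_i$ mapped to the origin.
\end{proposition}
\begin{proof}
Take the bounded functions on the disjoint union of the $M_i$, with the supremum norm. Map $x\in M_i$ to the function that equals $d(x,\cdot)-d(s_i,\cdot)$ on $M_i$ and zero elsewhere. This is an isometry on $M_i$ because $\sup_z|d(x,z)-d(y,z)|=d(x,y)$.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $A_1,A_2,\dots$ be online algorithms with a common source and at most $k\le\infty$ servers each. Then some online algorithm $A$ with at most $k$ servers satisfies $A(\sigma)\le\limsup_n A_n(\sigma)$ for all $\sigma$.
\end{proposition}
\begin{proof}
Make each $A_n$ lazy and number its servers in order of first use. It then assigns to every nonempty $\sigma$ a number in $\{1,\dots,\min(k,|\sigma|)\}$, naming the server sent to the last request. Conversely, every such assignment is an online algorithm. The assignments form a product of finite sets, which is compact by Tychonoff's theorem. Let $A$ be a cluster point of the sequence $(A_n)$. For each $\sigma$, infinitely many $A_n$ agree with $A$ on the finitely many prefixes of $\sigma$, and these have $A_n(\sigma)=A(\sigma)$.
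\end{proof}

\section{The Equivalence Theorem}\label{sec:equiv}

We prove the main theorem of \cite{CKL} in the following form.

\begin{theorem}\label{thm:equiv}
Let $\mathcal M$ be the class of all metric spaces, or let it consist of a single normed space, such as the real line. The following statements are equivalent.
\begin{enumerate}
\item On every $M\in\mathcal M$ and from every source, the infinite server problem is competitive.
\item For every $M\in\mathcal M$ there is $\rho$ such that, for each $h$, the $(h,k)$-server problem on $M$ is $\rho$-competitive when $k$ is large enough.
\item For every $M\in\mathcal M$ there are $\rho$ and $C$ such that, for each $h$, the $(h,k)$-server problem on $M$ is $\rho$-competitive when $k\ge Ch$.
\end{enumerate}
If they hold, then $\rho$, $C$ and the ratio in (a) can be chosen independently of $M$.
\end{theorem}

Clearly (c) implies (b). On a normed space, Theorem~\ref{thm:toInf} below shows that (b) implies (a). Theorem~\ref{thm:toWeak} shows that (a) implies (c), because $\OPT_\infty\le\OPT_h$.

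The case of all metric spaces follows. By Proposition~\ref{prop:embed}, each statement holds on all metric spaces if and only if it holds on all normed spaces. Moreover, if the ratios in (a) were unbounded along a sequence of spaces, then (a) would fail on a normed space containing them all. So one ratio works everywhere, and Theorem~\ref{thm:toWeak} turns it into universal constants for (b) and (c).

It remains to give the two reductions.

\begin{theorem}\label{thm:toInf}
Let $X$ be a normed space. Suppose that for each $h\in\mathbb N$ some online algorithm $A_h$ on $X$, with any number of servers, is $\rho$-competitive against $h$ servers. Then the infinite server problem on $X$ is strictly $\rho$-competitive.
\end{theorem}
\begin{proof}
After scaling, $A_h(\sigma)\le\rho\,\OPT_h(\sigma)+1/h$ for all $\sigma$. For fixed $\sigma$, the right side tends to $\rho\,\OPT_\infty(\sigma)$ as $h\to\infty$. Apply Proposition~\ref{prop:limit} with $k=\infty$.
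\end{proof}

If the $A_h$ are strictly competitive to begin with, no scaling is needed, and this proof works on any metric space.

\begin{theorem}\label{thm:toWeak}
Let $X$ be a normed space and $h\in\mathbb N$. Suppose that an online algorithm $A$ on $X$ with infinitely many servers is $\rho$-competitive against $h$ servers. Then the $(h,k)$-server problem on $X$ is $96\rho$-competitive for all $k\ge6\rho h$.
\end{theorem}
\begin{proof}
We may assume that $A$ is lazy and, by scaling, that $c\le1$. Fix a unit vector $e$. A request belongs to \emph{phase} $i$ if $i$ is the least nonnegative integer such that the sequence up to and including this request has $\OPT_h\le2^ih$. The phases are consecutive and can be recognized online.

In phase $i$ we simulate two fresh copies of $A$, with sources $2^ie$ and $-2^ie$. Each request is passed to the copy whose source is farther from it, with ties broken arbitrarily. By the triangle inequality, that source is at distance at least $2^i$.

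Consider one copy. From its source, $h$ offline servers can walk to the origin for cost $2^ih$, and then serve all requests up to the end of the phase for at most another $2^ih$. So the copy pays at most
\[
\rho\,(2^ih+2^ih)+1\le3\rho h\cdot2^i.
\]
Each spawn costs it at least $2^i$, so it uses at most $3\rho h$ servers.

Thus $k$ real servers suffice. When the phase begins, we send $\lfloor3\rho h\rfloor$ of them from the origin to each source, and we let them follow the two copies. Each of these two steps costs at most $6\rho h\cdot2^i$. When the phase is over, the servers retrace their paths to the origin, so the phase costs at most $24\rho h\cdot2^i$ in all.

If $n$ is the last phase of $\sigma$, then $2^nh\le2\,\OPT_h(\sigma)+h$. The total cost is therefore at most
\[
\sum_{i=0}^n24\rho h\cdot2^i\le48\rho h\cdot2^n\le96\rho\,\OPT_h(\sigma)+48\rho h.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:equiv}.

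\section{Better Constants}\label{sec:constants}

The next theorem can replace Theorem~\ref{thm:toWeak}. By Proposition~\ref{prop:embed}, it improves the bounds of \cite{CKL} for general metrics as well as those for the line. It concerns one value of $h$ at a time, so it is also informative on spaces where $\rho$ must grow with $h$.

The idea is to feed $A$ a fictitious prefix that uses up nearly all the slack in its guarantee. After that it cannot afford another spawn, and we magnify its behavior near the origin.

\begin{theorem}\label{thm:sharp}
Under the hypothesis of Theorem~\ref{thm:toWeak}, the $(h,k)$-server problem on $X$ is strictly $2\rho$-competitive for $k=\lfloor\rho h\rfloor$.
\end{theorem}
\begin{proof}
Let $T(\sigma)$ be the least cost of serving $\sigma$ with $h$ servers that start \emph{and finish} at the origin. Then $T(\tau\sigma)\le T(\tau)+T(\sigma)$ and $T(\sigma)\le2\,\OPT_h(\sigma)$, and every request of $\sigma$ has norm at most $T(\sigma)$.

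Since $k+1>\rho h$, there is $w>0$ with $\rho h(w+2)+c<(k+1)w$. Make $A$ lazy, translate its source to a point of norm $w+2$, and give it only requests in the closed unit ball. Let $N(\sigma)$ be the number of servers it spawns, and let $A'(\sigma)=A(\sigma)-wN(\sigma)$. In this \emph{reduced cost}, a spawn still costs at least $1$ and any other move costs its length. From the new source, $h$ offline servers can serve $\sigma$ for at most $h(w+2)+T(\sigma)$. Hence
\begin{equation}\label{eq:slack}
\Phi(\sigma):=A'(\sigma)-\rho T(\sigma)<\bigl(k+1-N(\sigma)\bigr)w.
\end{equation}

\emph{The prefix.} Fix an integer $n\ge2$ and put $\delta=n^{-2k-2}$. As $\Phi$ is bounded above and vanishes on the empty sequence, some $\tau$ has $\Phi(\tau)\ge\max(0,\sup\Phi-\delta)$. By \eqref{eq:slack}, $N(\tau)\le k$. For every $\sigma$ in the unit ball we have $\Phi(\tau\sigma)\le\Phi(\tau)+\delta$, and so
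\begin{equation}\label{eq:after}
A'(\tau\sigma)-A'(\tau)\le\rho T(\sigma)+\delta.
\end{equation}

\emph{The scale.} The $k+1$ rings $\{x:\lambda/n\le\|x\|<\lambda n\}$ with $\lambda=n^{-1},n^{-3},\dots,n^{-2k-1}$ are disjoint. Choose $\lambda$ so that its ring contains no server of $A$ after $\tau$, and note that $\delta\le\lambda/n$ and $\lambda n\le1$. Call a server \emph{near} if its norm after $\tau$ is below $\lambda/n$. At most $k$ servers are near, and the other spawned servers have norm at least $\lambda n$.

\emph{The algorithm.} We define a $k$-server algorithm $B_n$. For each near server, at position $x$ say, it first moves a partner from the origin to $x/\lambda$. This costs at most $k/n$ in total. On a request $r$, it continues the run of $A$ after $\tau$ with the request $\lambda r$, and serves $r$ with the partner of the server that $A$ uses. If $\lambda r$ lies outside the unit ball, or the server is not near, then $B_n$ abandons the simulation and uses its first server from then on.

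Now fix $\sigma$ and let $n>(\rho+1)T(\sigma)+1$. The requests of $\lambda\sigma$ have norm at most $\lambda T(\sigma)<1$. By \eqref{eq:after}, their reduced cost after $\tau$ is at most $\lambda(\rho T(\sigma)+1/n)$. Using a server that is not near, whether already spawned or not, would have reduced cost at least $\lambda(n-T(\sigma))$, which is larger. So the simulation is never abandoned, and
\[
B_n(\sigma)\le\rho T(\sigma)+(k+1)/n.
\]
Proposition~\ref{prop:limit} now gives a $k$-server algorithm $B$ with $B(\sigma)\le\rho T(\sigma)\le2\rho\,\OPT_h(\sigma)$ for all $\sigma$.
\end{proof}

\section{Open Problems}

Theorem~\ref{thm:equiv} does not say whether its three statements are true on the line, and we know of no published answer. We also do not know whether the factor $2$ in Theorem~\ref{thm:sharp} is necessary. It arises only from returning the offline servers to the origin.

\begin{thebibliography}{9}

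\bibitem{BEJK}
N.~Bansal, M.~Eli\'a\v{s}, \L.~Je\.z and G.~Koumoutsos.
The $(h,k)$-server problem on bounded depth trees.
\emph{ACM Transactions on Algorithms} 15(2), Article 28, 2019.

\bibitem{BBCJ}
M.~Bienkowski, J.~Byrka, C.~Coester and \L.~Je\.z.
Unbounded lower bound for $k$-server against weak adversaries.
In \emph{STOC}, 2020. arXiv:1911.01592.

\bibitem{CK}
M.~Chrobak and C.~Kenyon-Mathieu.
Competitiveness via doubling.
\emph{SIGACT News} 37(4), 2006.

\bibitem{CKL}
C.~Coester, E.~Koutsoupias and P.~Lazos.
The infinite server problem.
In \emph{ICALP}, 2017; journal version in \emph{ACM Transactions on Algorithms} 17(3), 2021.
Our comparisons refer to arXiv:1702.08474.

\bibitem{CKZ}
C.~Coester, E.~Koutsoupias and M.~Zbysi\'nski.
The $k$-server conjecture is true.
arXiv:2609.15979, 2026.

\bibitem{EFKR}
Y.~Emek, P.~Fraigniaud, A.~Korman and A.~Ros\'en.
On the additive constant of the $k$-server work function algorithm.
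arXiv:0902.1378, 2009.

\bibitem{Kur}
C.~Kuratowski.
Quelques probl\`emes concernant les espaces m\'etriques non-s\'eparables.
\emph{Fundamenta Mathematicae} 25, 1935.

\bibitem{MMS}
M.~Manasse, L.~McGeoch and D.~Sleator.
Competitive algorithms for on-line problems.
In \emph{STOC}, 1988.

\bibitem{ST}
D.~Sleator and R.~Tarjan.
Amortized efficiency of list update and paging rules.
\emph{Communications of the ACM} 28(2), 1985.

\end{thebibliography}

\end{document}
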